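\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{On Irreducible Multi-Isometries of Finite Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici, Douglas, and Foias classified the irreducible $n$-tuples of
commuting nonscalar isometries whose product is a shift of multiplicity $n$.
They are the tuples $(S,\varphi_2(S),\dots,\varphi_n(S))$, where $S$ is the
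shift of multiplicity one and the $\varphi_j$ are uniquely determined M\"obius
transformations. We prove this theorem, and its extension to multiplicities
less than $2n$, by considering eigenvectors in finite dimensional spaces.
No model theory is needed. We also give a short proof of the related theorem
on the pivotal operator of a bi-isometry.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of J.~von Neumann and H.~Wold splits an isometry into a unitary
operator and a unilateral shift. For commuting isometries
$V_1,V_2,\dots,V_n$, the splitting of one of them need not reduce the others,
as an example of M.~S\l oci\'nski \cite{Sl} shows. The splitting of the product
$V=V_1V_2\cdots V_n$ does reduce them all (I.~Suciu \cite{Su}), and C.~Berger,
L.~Coburn, and A.~Lebow \cite{BCL} constructed a model for the tuples for
which $V$ is a shift. H.~Bercovici, R.~G.~Douglas, and C.~Foias
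\cite[Section 4]{BDF} then obtained an explicit classification when the tuple
is irreducible, no $V_j$ is a scalar, and $V$ has multiplicity $n$.

The difficult point in their theorem is that each $V_j$ must itself be a shift.
In \cite{BDF} this is deduced from a structure theorem for pairs of isometries
(Theorem 3.5 and Corollary 3.6 there). Its proof uses the Berger--Coburn--Lebow
model, obtained from the Beurling--Lax--Halmos theorem, the Julia--Halmos matrix
and the canonical decomposition of a contraction called the pivotal operator,
and a stability lemma for operator-valued multipliers. That lemma was later
extended by S.~Sarkar \cite{Sa}. E.~J.~Timko \cite[Section 5]{Ti} found a
decomposition into shifts and scalars for completely nonunitary tuples whose
annihilating ideal defines a curve. His proof uses the prime factors of this
ideal and another model for pairs. Wold decompositions under finiteness
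assumptions are also the subject of a paper by Z.~Burdak, M.~Kosiek, and
S\l oci\'nski \cite{BKS}, which we have not been able to consult.

In this note we bypass the structure theory of pairs. In an irreducible tuple,
the adjoint of a nonscalar $V_j$ has no eigenvalue of modulus one. Its powers
therefore tend to zero on each of the finite dimensional spaces $\ker V^{*k}$,
and the union of these spaces is dense. This argument is carried out in
Section 2. In Section 3 we complete the classification (Theorem \ref{main} and
Corollary \ref{moebius}), using one more eigenvector in place of the theory of
inner functions. These two sections contain the entire proof. Apart from linear
algebra and the definition of $H^2$, they use only the von Neumann--Wold theorem
for one isometry and Schur's lemma. Section 4 is not needed for the
classification. It shows that the structure theorem we have bypassed also has a
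short direct proof.

The results are those of \cite{BDF}, and several ingredients of our proofs are
known. The fact that an eigenspace of an isometry reduces every commuting
isometry appears in \cite[Lemma 5.1]{Ti}, where it is also the first step in
separating scalars from shifts. The decay of powers on a finite dimensional
cokernel is noted in \cite[Remark 3.7]{BDF}. The simplification comes from
applying this decay to the cokernels of all products of the given isometries,
so that no model is needed to pass from one cokernel to the whole space.

\section{Irreducible Families of Isometries}

All operators act on nonzero complex Hilbert spaces. We write $S$ for
multiplication by $z$ on the Hardy space $H^2$ of the unit disk $\mathbb{D}$.
For an isometry $A$ on $\fH$, set $\delta(A)=\dim\ker A^*$. If $B$ is another
isometry on $\fH$, then
$\fH\ominus AB\fH=(\fH\ominus A\fH)\oplus A(\fH\ominus B\fH)$, and so
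\begin{equation}\label{add}
\delta(AB)=\delta(A)+\delta(B).
\end{equation}
We call $A$ a \emph{shift} if $A^{*k}\to0$ strongly. By the von Neumann--Wold
theorem \cite[Theorem I.1.1]{NF}, a shift $A$ is unitarily equivalent to the
direct sum of $\delta(A)$ copies of $S$. The number $\delta(A)\ge1$ is its
\emph{multiplicity}.

A family $F$ of operators on $\fH$ is \emph{irreducible} if $\{0\}$ and $\fH$
are the only closed subspaces reducing all its members. Schur's lemma says that,
in this case, an operator which commutes with $B$ and $B^*$ for all $B\in F$ is
a \emph{scalar}, that is, a multiple of $I$. The following result is
\cite[Corollary 4.3]{BDF}.

\begin{prop}\label{shift}
Consider an irreducible family $F$ of commuting isometries on $\fH$, with
$\delta(B)<\infty$ for all $B\in F$. Every nonscalar $A\in F$ is a shift.
\end{prop}

\begin{proof}
For $|\lambda|=1$ we have
\[
\ker(A^*-\lambda I)=\ker(I-\lambda A).
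\]
Indeed, $h=\lambda Ah$ gives $A^*h=\lambda h$, while $A^*h=\lambda h$ gives
$\|h-\lambda Ah\|^2=2\|h\|^2-2\operatorname{Re}\bar\lambda\langle A^*h,h\rangle=0$.
For each $B\in F$, the left hand side is invariant for $B^*$ and the right hand
side is invariant for $B$. This reducing subspace is not $\fH$, since $A$ is not
a scalar, so it is $\{0\}$. Thus all eigenvalues of $A^*$ lie in $\mathbb{D}$.

Let $\fS$ be the set of finite products of members of $F$ and, following
\cite{Su}, set $\fH_u=\bigcap_{W\in\fS}W\fH$. This space reduces each $B\in F$,
because
\[
B\fH_u\subset BW\fH\subset W\fH,\qquad B^*\fH_u\subset B^*BW\fH=W\fH
\qquad(W\in\fS).
\]
If $\fH_u=\fH$, then $F$ consists of commuting unitaries, and Schur's lemma makes
$A$ a scalar. Hence $\fH_u=\{0\}$, which means that the spaces $\ker W^*$,
$W\in\fS$, have dense linear span.

Each $\ker W^*$ is invariant for $A^*$, and it is finite dimensional by
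\eqref{add}. On this space $A^*$ is a matrix with eigenvalues in $\mathbb{D}$, so
its powers tend to zero. Since $\|A^{*k}\|\le1$, density gives $A^{*k}h\to0$ for
every $h\in\fH$.
\end{proof}

When some product of members of $F$ is assumed to be a shift, as in Corollary
\ref{moebius} below, the equality $\fH_u=\{0\}$ is given, and Schur's lemma is
not needed.

\section{Multi-Isometries of Small Multiplicity}

For $a\in\mathbb{D}$, set $b_a(z)=(z-a)/(1-\bar az)$. A \emph{Blaschke product of
degree} $d\ge0$ is a function $\varphi=cb_{a_1}\cdots b_{a_d}$ with $|c|=1$, and
those of degree one are the \emph{M\"obius transformations} of $\mathbb{D}$. We
denote by $\varphi(S)$ the operator of multiplication by $\varphi$ on $H^2$.
Since $|b_a|=1$ on the unit circle, and $1/b_a$ is bounded near the circle,
$b_a(S)$ is an isometry with range $\{f\in H^2:f(a)=0\}$. By \eqref{add},
$\varphi(S)$ is an isometry with $\delta(\varphi(S))=d$. The converse is
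classical. We include a proof, by the familiar device of removing one zero at a
time.

\begin{lem}\label{blaschke}
Let $W$ be an isometry on $H^2$ such that $WS=SW$ and $d=\delta(W)<\infty$. Then
$W=\varphi(S)$ for a Blaschke product $\varphi$ of degree $d$. In particular, a
unitary operator commuting with $S$ is a scalar.
\end{lem}

\begin{proof}
If $d=0$, then $W$ is unitary, so it commutes with $S^*$ and preserves the space
$\ker S^*$ of constants. Thus $W1=c$ with $|c|=1$, and $Wz^k=S^kW1=cz^k$ for all
$k$.

If $d>0$, then $S^*$ has an eigenvector in its finite dimensional invariant
subspace $\ker W^*$. Comparison of coefficients shows that this vector is a
multiple of $e_a=\sum_{k\ge0}\bar a^kz^k$ for some $a\in\mathbb{D}$. Hence
$(Wf)(a)=\langle Wf,e_a\rangle=0$ for all $f\in H^2$, and $W'f=(Wf)/b_a$ defines
an isometry on $H^2$ commuting with $S$. We have $W=b_a(S)W'$, so
$\delta(W')=d-1$ by \eqref{add}, and the lemma follows by induction.
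\end{proof}

As in \cite{BDF}, an $n$-\emph{isometry} is an ordered $n$-tuple of commuting
isometries, and it is \emph{proper} if none of its entries is a scalar. The next
theorem covers Lemma 4.1, Corollaries 4.4 and 4.5, and the accompanying
uniqueness statement of \cite{BDF}.

\begin{thm}\label{main}
Consider an irreducible proper $n$-isometry $(V_1,V_2,\dots,V_n)$, set
$V=V_1V_2\cdots V_n$, and assume that $m=\delta(V)$ is finite.
\begin{enumerate}
\item The operators $V_1,\dots,V_n$ and $V$ are shifts, and $m\ge n$. If
$m\le2n-1$, some $V_j$ has multiplicity one. If $m=n$, every $V_j$ has
multiplicity one.
\item If $V_1$ has multiplicity one, there are unique finite Blaschke products
$\varphi_2,\dots,\varphi_n$ such that the $n$-isometry is unitarily equivalent to
\begin{equation}\label{model}
(S,\varphi_2(S),\dots,\varphi_n(S)).
\end{equation}
The degree of $\varphi_j$ is $\delta(V_j)\ge1$, and these degrees add up to
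$m-1$.
\end{enumerate}
Conversely, for any nonconstant finite Blaschke products $\varphi_j$, the tuple
\eqref{model} is an irreducible proper $n$-isometry whose product is a shift of
multiplicity $1+\sum_{j=2}^n\deg\varphi_j$.
\end{thm}

\begin{proof}
By \eqref{add} we have $m=\delta(V_1)+\cdots+\delta(V_n)$, so Proposition
\ref{shift} applies and each $V_j$ is a shift. So is $V$, because
$\|V^{*k}h\|\le\|V_1^{*k}h\|$. The rest of (1) holds because the $\delta(V_j)$ are
$n$ positive integers with sum $m$.

In (2) we may assume that $V_1=S$, and Lemma \ref{blaschke} then provides the
$\varphi_j$, with the stated degrees. A unitary equivalence between two tuples of
the form \eqref{model} commutes with $S$, and is therefore a scalar. The two
tuples are then equal, and so are the functions $\varphi_j=\varphi_j(S)1$.

Finally, \eqref{model} is clearly a proper $n$-isometry. If $P$ is the projection
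onto a reducing subspace, then $2P-I$ is a unitary commuting with $S$, so $P=0$
or $P=I$. The assertion about the product follows from \eqref{add} and (1).
\end{proof}

After a renumbering of the entries, part (2) applies whenever $m\le2n-1$. The
case $m=n$ is the classification announced in the abstract.

\begin{cor}\label{moebius}
The tuples $(S,\varphi_2(S),\dots,\varphi_n(S))$, where
$\varphi_2,\dots,\varphi_n$ range over the M\"obius transformations of
$\mathbb{D}$, are irreducible proper $n$-isometries whose product is a shift of
multiplicity $n$. Every $n$-isometry with these properties is unitarily
equivalent to exactly one of them.
\end{cor}

\begin{rem}
The uniqueness argument applies unchanged to arbitrary inner functions
$\varphi_j$, which is the generality of \cite[Proposition 4.6]{BDF}.
Irreducibility and properness are not mentioned in the abstract of \cite{BDF},
but both are hypotheses of the classification there, and neither can be dropped.
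This is shown by the pair $(S\oplus I,I\oplus S)$ on $H^2\oplus H^2$ and by the
triple $(S,S^2,I)$ on $H^2$.
\end{rem}

\section{The Pivotal Operator}

Consider now an arbitrary bi-isometry $(V_1,V_2)$ on $\fH$, with no assumption of
irreducibility or finiteness, and let $\fM=\bigcap_{k\ge0}V_1^k\fH$ be the space
of the unitary part of $V_1$. We have $V_1\fM=\fM$ and $V_2\fM\subset\fM$, and
$\fM$ contains every subspace $\fL$ with $V_1\fL=\fL$. The question is when $\fM$
reduces $V_2$. One criterion, the orthogonality of $\fM$ and $V_2\ker V_1^*$, is
due to S.~Chavan and Md.~R.~Reza \cite{CR}. The criterion of \cite{BDF} involves
the \emph{pivotal operator}
\[
T=P_{\fF}V_1|\fF,\qquad\text{where }\fF=\ker V_2^*.
\]
Write $\fF=\fF_u\oplus\fF_c$, where $\fF_u$ is the largest subspace which reduces
the contraction $T$ to a unitary operator \cite[Theorem I.3.2]{NF}.

\begin{thm}\label{pivot}
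The space $\fM$ reduces $V_2$ if and only if $T^{*k}f\to0$ for every $f\in\fF_c$.
If this holds and $V_1V_2$ is a shift, then
\[
\fM=\bigoplus_{k\ge0}V_2^k\fF_u=\bigoplus_{k\ge0}(V_1V_2)^k\fF_u.
\]
\end{thm}

\begin{proof}
For $f\in\fF_u$ we have $\|Tf\|=\|V_1f\|$, so $Tf=V_1f$. Thus $V_1\fF_u=\fF_u$ and
$\fF_u\subset\fM$. Since $\fF$ is invariant for $V_1^*$, we have
$T^*=V_1^*|\fF$. The projections $V_1^kV_1^{*k}$ decrease to $P_{\fM}$, so
$\|T^{*k}f\|\to\|P_{\fM}f\|$ for $f\in\fF$. The condition on $T$ therefore says
that $\fF_c\perp\fM$.

Assume that $\fF_c\perp\fM$. The space $\fN=\fM\ominus\fF_u$ satisfies
$V_1\fN=\fN$. It is orthogonal to $\fF=\ker V_2^*$, so $\fN=V_2\fL$, where
$\fL=V_2^*\fN=V_2^*\fM$. Cancelling $V_2$ in the equality
$V_2V_1\fL=V_1\fN=V_2\fL$ gives $V_1\fL=\fL$. Hence $V_2^*\fM=\fL\subset\fM$, and
$\fM$ reduces $V_2$.

Conversely, if $\fM$ reduces $V_2$, then $\fF=\fG\oplus(\fF\cap\fM^\perp)$, where
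$\fG=\fF\cap\fM=\fM\ominus V_2\fM$. We have
$V_1\fG=V_1\fM\ominus V_2V_1\fM=\fG$, so $\fG$ reduces $T$ to a unitary operator.
Thus $\fG=\fF_u$ and $\fF_c\perp\fM$. The last assertion is the von
Neumann--Wold decomposition of $V_2|\fM$, because
$V_2^k\fF_u=(V_1V_2)^k\fF_u$, and the spaces $V_2^k\fM=(V_1V_2)^k\fM$ have zero
intersection when $V_1V_2$ is a shift.
\end{proof}

In the Berger--Coburn--Lebow model the last sum is $H^2(\fF_u)$, so we recover
Theorem 3.5, Corollary 3.6, and Remark 3.7(1) of \cite{BDF}.\footnote{We read
these statements with their misprints corrected. In Theorem 3.5 the space is
$H^2(\fF_u)$, and it lies in the shift part of $V_2$. In Corollary 3.6 the class
is $C_{0\cdot}$.} When $\fF$ is finite dimensional, the condition on $T$ is
automatic. Indeed, an eigenvector of a contraction for an eigenvalue of modulus
one spans a reducing subspace, so the eigenvalues of $T|\fF_c$ lie in
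$\mathbb{D}$. Thus $\fM$ reduces $V_2$ whenever $\delta(V_2)<\infty$, which is
\cite[Lemma 4.2]{BDF}.

\end{document}
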